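\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Cb}{\underline C}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\mi}{m_{\mathrm{in}}}

\title{An Optimal Criterion for Trapped Surface Formation\\ in the Massive Einstein--Klein--Gordon System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sufficient condition for trapped surface formation from spherically symmetric Cauchy data for the Einstein--Klein--Gordon system. The condition compares the incoming mass in a shell with the width of the shell. It requires no homogeneity, no smallness of the field mass, and no pointwise bound on the field. Both leading coefficients in the threshold are optimal. It follows that every ball of data with $2m/r<1$ has an initially untrapped, asymptotically flat extension that forms a trapped surface. We also show that central singularities with unbounded blueshift are unstable to trapped surface formation.
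\end{abstract}

\section{Introduction}

Let $g$ be a spacetime metric of signature $(-,+,+,+)$ and let $\phi$ be a real scalar field of mass $\mu\ge0$. In trace-reversed form, the Einstein--Klein--Gordon system reads
\begin{equation}\label{eq:ekg}
 \operatorname{Ric}_{\alpha\beta}=2\partial_\alpha\phi\,\partial_\beta\phi+\mu^2\phi^2g_{\alpha\beta},
 \qquad \Box_g\phi=\mu^2\phi .
\end{equation}
A closed spacelike surface is \emph{trapped} if both its future null expansions are negative. As in \cite{Yu}, Cauchy data are \emph{initially untrapped} if they contain no closed surface whose outward future null expansion is everywhere nonpositive.

Yu \cite{Yu} constructed initially untrapped data for \eqref{eq:ekg} that form trapped surfaces, by gluing a contracting Friedmann--Lema\^itre--Robertson--Walker (FLRW) ball to a Schwarzschild exterior. Let $(\Phi_0,\Pi_0)$ be the scalar data on the ball, and put $E_0=\Pi_0^2+\mu^2\Phi_0^2$. That construction assumes either $\Pi_0^2>2\mu^2\Phi_0^2$ or very negative spatial curvature. The area radius $r_0$ of the ball must exceed a trapping threshold and lie below $\min\{\sqrt{3/E_0},1/(\mu|\Phi_0|)\}$. The paper closes by asking for a general condition that covers inhomogeneous data with no smallness assumption on $\mu$. We give such a condition in spherical symmetry and show that it is optimal to leading order.

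\subsection{Main results}

All data and solutions below are smooth and spherically symmetric. We write the data $(h,K,\Phi,\Pi)$ as
\begin{equation}\label{eq:data}
 h=B(r)^2\dd r^2+r^2\dd\omega^2,\qquad K^i{}_j=\operatorname{diag}(q,p,p),\qquad \Phi=\phi,\qquad \Pi=n(\phi),
\end{equation}
where $n$ is the future unit normal and $K=\frac12\mathcal L_nh$. The null normals $\ell_\pm=n\pm B^{-1}\partial_r$ and the Hawking mass $m$ satisfy
\[
 \ell_\pm r=rp\pm B^{-1},\qquad \ell_+\phi=\Pi+B^{-1}\Phi',\qquad
 \Delta:=1-\frac{2m}r=B^{-2}-r^2p^2 .
\]
Let $\U_s$ be the closed ball $\{r\le s\}$. Let $\Cb_s$ be the future incoming null cone from its boundary in the maximal Cauchy development. We call data on $\R^3$ \emph{admissible} if $\ell_+r>0$ everywhere and, outside a compact set, they are static Schwarzschild data with $\Phi=\Pi=0$. Admissible data are complete and asymptotically flat, and they are initially untrapped by \cite[Lemma~2.4]{Yu}.

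For a shell $r_1\le r\le R$ on which $\Delta>0$, define the \emph{incoming mass} and the \emph{width} by
\begin{equation}\label{eq:mw}
 \mi=\frac14\int_{r_1}^R r^2\,|\ell_-r|\,(\ell_+\phi)^2B\dd r,
 \qquad
 w=\frac12\int_{r_1}^R\frac{B\dd r}{|\ell_-r|},
\end{equation}
and put $M=m(R)$. The first quantity is the part of $m(R)-m(r_1)$ carried by incoming radiation. The second is the duration of the shell in a geometrically normalized advanced time.

\begin{theorem}\label{thm:main}
Let $\mu\ge0$, and take data on $\R^3$ with $2m/r<1$ on $\U_R$. Suppose that, for some $0<\varrho<r_1<R$,
\begin{equation}\label{eq:crit}
 \sqrt{2\mi}>\sqrt{\varrho+w}+\sqrt w\left(\sqrt{\tfrac12\log\frac R\varrho}+\mu\sqrt{2MR}\right).
\end{equation}
Then the maximal Cauchy development is future null geodesically incomplete. If $\Cb_{r_1}$ reaches area radius $\varrho$, then $D^+(\U_R)$ contains a trapped sphere of area radius greater than $\varrho$.
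\end{theorem}

The condition on $\Cb_{r_1}$ says that a singularity produced by the interior data does not cut the cone off first. Christodoulou's massless criterion \cite{Chr91} has the same requirement. It holds automatically if the interior is flat or FLRW; see Proposition~\ref{prop:light}. When $w<r_1$, the choice $\varrho=w$ turns \eqref{eq:crit} into
\begin{equation}\label{eq:crit2}
 \sqrt{\frac{2\mi}w}>\sqrt{\tfrac12\log\frac Rw}+\mu\sqrt{2MR}+\sqrt2 .
\end{equation}
The sum of the first two terms is asymptotically sharp, whatever their relative size.

\begin{theorem}\label{thm:sharp}
Fix $\mu>0$, $b\ge0$ and $\varepsilon\in(0,1)$. There are admissible data and a shell with $w<r_1$ and $\mathcal L:=\log(R/w)>1/\varepsilon$ such that
\[
 \bigl|\mu\sqrt{2MR}-b\sqrt{\mathcal L}\bigr|<\varepsilon\sqrt{\mathcal L},
 \qquad
 \sqrt{\frac{2\mi}w}\ge(1-\varepsilon)\left(\sqrt{\mathcal L/2}+\mu\sqrt{2MR}\right),
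\]
while $\Cb_{r_1}$ ends at a regular center and $2m/r<\varepsilon$ throughout $D^+(\U_R)$.
\end{theorem}

Taking $b=0$, and then $b$ large, shows that neither coefficient in \eqref{eq:crit2} can be lowered, even if the other coefficient and the additive constant are increased. In particular the threshold must depend on $\mu$.

On an outgoing cone, the criterion can be stated in terms of the Hawking mass alone.

\begin{corollary}\label{cor:cone}
In a maximal development, consider an outgoing null cone with vertex on the center, along which $2m/r<1$ up to area radius $R$. Let $0<r_1<R$ and $w=\int_{r_1}^R\Delta^{-1}\dd r$. Suppose that $w<r_1$ and that the incoming cone from the sphere $r=r_1$ reaches area radius $w$. If
\[
 2\bigl(m(R)-m(r_1)\bigr)\ge w\left(\log\frac Rw+17+5\mu^2R^2\right),
\]
then a trapped sphere forms.
\end{corollary}

The next two results strengthen the existence statements of \cite[Theorem~1.1 and Corollary~1.3]{Yu}.

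\begin{theorem}\label{thm:ball}
Let $\mu>0$. Any data on a closed ball $\U_{r_0}$ with $2m/r<1$ extend to admissible data whose development contains a trapped sphere. If $\mu r_0|\Phi(r_0)|<1$, the extension can be chosen with $2m/r<1$ everywhere.

In particular, for any spatial curvature and any $(\Phi_0,\Pi_0)\ne(0,0)$, a contracting FLRW ball has an initially untrapped extension that forms a trapped surface if and only if $r_0<\sqrt{3/E_0}$.
\end{theorem}

For an FLRW ball, an arbitrarily light shell placed at its boundary suffices (Proposition~\ref{prop:light}). The trapped sphere then comes from the shell and need not lie in $D^+(\U_{r_0})$.

\begin{corollary}[arbitrarily small compactness]\label{cor:small}
Fix $\mu,M,\delta>0$ and $0<\varrho<2M$. There are admissible data of ADM mass $M$, flat on an arbitrarily large ball and with $\sup 2m/r<\delta$, whose development contains a trapped sphere of area radius greater than $\varrho$. If $\varrho<M$, one can take $K=0$.
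\end{corollary}

Our last result concerns the blueshift along incoming cones.

\begin{theorem}\label{thm:unstable}
Let $\mu\ge0$ and $0<r_a\le r_b$, and take admissible data with $2m/r<1$ on $\U_{r_b}$. Suppose that $\inf r=0$ along $\Cb_s$ for every $s\in[r_a,r_b]$, and that
\begin{equation}\label{eq:blue}
 \sup_{r_a\le s\le r_b}\ \int_{\Cb_s}r\Bigl(\frac{\dd\phi}{\dd r}\Bigr)^2\dd r=\infty .
\end{equation}
Then there is a sequence of admissible data with the same $\Phi$ and $p$, each of which forms a trapped sphere, such that $\Pi_j-\Pi\to0$ in $W^{1,1}(\dd r)$.
\end{theorem}

The case of interest is when $\Cb_{r_b}$ is the past cone of a first singularity at the center. The norm is the scale-critical one used by Christodoulou \cite{Chr99} for $\mu=0$.

\subsection{Background and motivation}

By Penrose's theorem \cite{Penrose}, a trapped surface in the development of noncompact data forces incompleteness. For $\mu=0$, Christodoulou \cite{Chr91} proved that a thin shell on an outgoing cone produces a trapped sphere once $2(m(R)-m(r_1))$ exceeds $(1+o(1))\,d\log(R/d)$, where $d=R-r_1$. This is the basis of his instability theorem \cite{Chr99}; see also \cite{LiuLi,Li}. Other proofs, and versions for a charged massless field, are due to An--Lim \cite{AnLim} and An--Tan \cite{AnTan}. There are analogues with a positive cosmological constant \cite{Costa}, for Yang--Mills fields \cite{AMY}, and in $2+1$ dimensions \cite{Cicortas}.

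When $\mu=0$ and $2m/r$ is small, we have $w\approx d$ on a cone, and Proposition~\ref{prop:crit} below halves Christodoulou's leading coefficient. When $2m/r$ is close to $1$, his condition is the better one, because $w$ is then much larger than $d$.

Outside symmetry, the short-pulse method \cite{Chr09} gives collapsing vacuum Cauchy data \cite{LiYu,ChenKlainerman}. Giorgi--Shen--Wan \cite{GSW} applied it to massive charged fields, treating the potential as a perturbation. For $\mu>0$, that paper and \cite{Yu} are the closest earlier results, and both construct special families. We know of no earlier criterion for general data with $\mu>0$.

Theorem~\ref{thm:main} also explains the negatively curved examples of \cite{Yu}. Take an FLRW ball with $r_0<\sqrt{3/E_0}$, $\Pi_0\ne0$ and curvature $-A^2$, and use the shell $r_0/2\le r\le r_0$. As $A\to\infty$, we have $\mi\to\frac7{48}\Pi_0^2r_0^3$ and $w\sim(4A^2r_0)^{-1}$, while $M$ is fixed. Hence \eqref{eq:crit2} holds for large $A$.

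\subsection{Methods and related constructions}

Christodoulou's proof uses the fact that $\partial_vr$ decreases along incoming rays. This fails wherever $\mu^2r^2\phi^2>2m/r$. We work with $N=\partial_vr/\Delta$, which decreases for every $\mu$, and follow $r\partial_v\phi$ along each incoming ray separately. The mass term is controlled by the Hawking mass lost along that same ray, so no pointwise bound on $\phi$ is needed. Corollary~\ref{cor:cone} does use a pointwise bound, but Lemma~\ref{lem:amp} shows that it holds automatically.

The monotonicity of $N$ and the use of Cauchy--Schwarz along incoming rays are standard tools from the massless theory. Comparing nearby rays in a thin rectangle is also standard; see \cite{Chr99,LiuLi,ACH}. Our optimal examples are obtained by solving backwards from null data, an idea used for other purposes in \cite{Dafermos09,KehleUnger}. The reduction of the constraints to a linear equation is taken from \cite{Yu}.

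\subsection{Outline}

Section~\ref{sec:data} treats the constraint equations. Section~\ref{sec:form} proves Theorems~\ref{thm:main} and~\ref{thm:ball} and the two corollaries. Sections~\ref{sec:sharp} and~\ref{sec:blue} prove Theorems~\ref{thm:sharp} and~\ref{thm:unstable}. Section~\ref{sec:disc} describes what remains open.

\section{Untrapped asymptotically flat initial data}\label{sec:data}

Put $X=\mu r\Phi$ and $P=\Pi-rp\Phi'$. By \cite[Lemma~2.1]{Yu}, the constraint equations for \eqref{eq:data} are $q=p+rp'+r\Pi\Phi'$ and
\begin{equation}\label{eq:con}
 (r\Delta)'=1-X^2-r^2\Delta(\Phi')^2-r^2P^2 .
\end{equation}
The second equation is equivalent to
\begin{equation}\label{eq:lin}
 2m'+2r(\Phi')^2m=r^2\bigl(P^2+(\Phi')^2\bigr)+X^2,\qquad m(0)=0 .
\end{equation}
Thus $m\ge0$, and $m$ depends only on $\Phi$ and $P$. The functions $\Phi$, $P$ and $p$ may be chosen freely, provided that $B^{-2}=\Delta+r^2p^2$ is positive.

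We will use the following consequence of \eqref{eq:lin}. Start from admissible data, keep $\Phi$ and $p$, and add to $\Pi$ a smooth function supported in $(r_1,r_1+d)$ and bounded by $\Lambda\ge1$. Then $m$ is unchanged for $r\le r_1$ and changes by $O(\Lambda^2d)$ elsewhere. The new data are admissible if $\Lambda^2d$ is small. These statements are uniform for $r_1$ in a compact subset of $(0,\infty)$.

\begin{lemma}\label{lem:amp}
Suppose that \eqref{eq:con} holds on $[0,R]$ and that $0<\Delta\le1$. Then
\[
 \mu^2r^2\Phi^2\le6+3\mu r\qquad(0\le r\le R).
\]
\end{lemma}

\begin{proof}
Suppose $X(r)^2>2$. Since $X(0)=0$, there is a last radius $r'<r$ at which $X^2=2$. For $s\in[r',r]$, equation \eqref{eq:con} gives
\[
 -\Delta'\ge\frac{X^2}{2s}+s\Delta(\Phi')^2\ge\sqrt{2\Delta}\,|X\Phi'| .
\]
Since $0<\Delta\le1$, integration yields $\int_{r'}^rX^2s^{-1}\dd s\le2$ and $\int_{r'}^r|X\Phi'|\dd s\le\sqrt2$. Now integrate $(X^2)'=2X^2/s+2\mu sX\Phi'$ to obtain $X(r)^2\le2+4+2\sqrt2\,\mu r$.
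\end{proof}

\begin{lemma}\label{lem:complete}
Data on $\U_{r_0}$ with $\Delta>0$ have an admissible extension. If $|X(r_0)|<1$, the extension can be chosen with $\Delta>0$ everywhere.
\end{lemma}

\begin{proof}
Extend $\Phi$ and $P$ smoothly with compact support and solve \eqref{eq:lin}. The mass is constant for large $r$, so $Z=\{\Delta\le0\}$ is a compact subset of $(r_0,\infty)$. Extend $p$ smoothly with compact support, so that $rp>\sqrt{-\Delta}$ on $Z$. Then $B^{-2}>0$ everywhere. On $Z$ we have $\ell_+r>0$ because $p>0$. Off $Z$ we have $\ell_+r>0$ because $B^{-1}>r|p|$. This proves the first statement.

For the second we argue as in \cite[Proposition~2.2]{Yu}. Choose the extension of $\Phi$ with $|X|<1$ for $r\ge r_0$. Cut off $P$ within so short an interval that $\Delta$ stays positive there. Beyond this interval, \eqref{eq:con} is a linear equation for $r\Delta$ with positive source $1-X^2$, so $\Delta$ remains positive.
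\end{proof}

\begin{lemma}\label{lem:shell}
Take admissible data that are static Schwarzschild of mass $M_0\ge0$ for $r\ge r_1$. Let $M_0<M<r_1/2$ and $0<\varrho<2(M-M_0)$. The data can be changed in $r>r_1$, away from $r=r_1$, to admissible data of ADM mass $M$ with the following properties: $2m/r\le2M/r_1$ for $r\ge r_1$, and \eqref{eq:crit} holds for a shell $r_1\le r\le R$. If $\varrho<M-M_0$, one can keep $K=0$ for $r\ge r_1$.
\end{lemma}

\begin{proof}
Put $R=r_1+d$ and keep $\Phi=0$. Choose $\Pi\in C_c^\infty(r_1,R)$ with $\int r^2\Pi^2\dd r=2(M-M_0)$. Choose $p\in C_c^\infty(r_1,R)$ with $p\le0$ and $p=-A$ on the support of $\Pi$, where $A\ge0$. By \eqref{eq:lin}, $m$ increases from $M_0$ to $M$, so $1-2M/r_1\le\Delta\le1$. Since $|\ell_-r|=B^{-1}+r|p|$ and $B^2\le\Delta^{-1}$,
\[
 w\le\frac d{2(1-2M/r_1)},\qquad
 2\mi=\frac12\int r^2(1+r|p|B)\Pi^2\dd r\ge\left(1+\frac{r_1A}{\sqrt{1+r_1^2A^2}}\right)(M-M_0).
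\]
Fix $A$ so that the last expression exceeds $\varrho$. If $\varrho<M-M_0$, take $A=0$ and $p=0$. As $d\to0$, the right side of \eqref{eq:crit} tends to $\sqrt\varrho$, so \eqref{eq:crit} holds for small $d$.
\end{proof}

\section{Formation of trapped surfaces}\label{sec:form}

Let $\Q$ be the quotient of the maximal future development by rotations. It carries future-increasing null coordinates $(u,v)$ with $g=-\Omega^2\dd u\dd v+r^2\dd\omega^2$, and it is a past set in the part of the $(u,v)$-plane that lies above the initial curve and outside the center \cite{Kommemi}. The Raychaudhuri equations show that $\Omega^{-2}\partial_ur$ is nonincreasing in $u$ and that $\Omega^{-2}\partial_vr$ is nonincreasing in $v$. Where $\partial_ur<0$, set
\[
 N=\frac{\Omega^2}{4|\partial_ur|},\qquad \xi=r\partial_v\phi,\qquad \zeta=r\partial_u\phi,\qquad X=\mu r\phi .
\]
The system \eqref{eq:ekg} gives the equations
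\begin{equation}\label{eq:u}
 \partial_u\log N=\frac{\zeta^2}{r\partial_ur},\qquad
 \partial_u\xi=-\frac{N\Delta\zeta}r+\mu XN\partial_ur
\end{equation}
along incoming rays, and
\begin{equation}\label{eq:v}
 \begin{gathered}
 \partial_vr=N\Delta,\qquad
 r\partial_v\partial_ur=N(1-X^2-\Delta)\partial_ur,\qquad
 r\partial_v\zeta=(\mu rXN-\xi)\partial_ur,\\
 r\partial_vX=\mu r\xi+XN\Delta,\qquad
 r\partial_v\Delta=N\Delta(1-X^2-\Delta)-\xi^2/N
 \end{gathered}
\end{equation}
along outgoing rays. The Hawking mass satisfies
\begin{equation}\label{eq:m}
 2\partial_um=X^2\partial_ur+\frac{\Delta\zeta^2}{\partial_ur},\qquad
 2\partial_vm=X^2\partial_vr+\frac{\xi^2}N .
\end{equation}
Parametrize an incoming ray by its area radius, and put $z=r\dd\phi/\dd r=\zeta/\partial_ur$. Then
\begin{equation}\label{eq:ray}
 \frac{\dd\log N}{\dd r}=\frac{z^2}r,\qquad
 2\frac{\dd m}{\dd r}=X^2+\Delta z^2,\qquad
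 \frac{\dd\xi}{\dd r}=N\Bigl(\mu X-\frac{\Delta z}r\Bigr).
\end{equation}

On the initial slice write $\ell_+=\lambda\partial_v$. Since $g(\ell_+,\ell_-)=-2$, we have $N=(\lambda|\ell_-r|)^{-1}$, and $\dd v=\frac12\lambda B\dd r$ along the slice. Hence $\xi/N=r|\ell_-r|\,\ell_+\phi$, and \eqref{eq:mw} becomes
\begin{equation}\label{eq:mwnull}
 2\mi=\int\frac{\xi^2}N\dd v,\qquad w=\int N\dd v .
\end{equation}

We use standard local existence for the characteristic problem, together with the following \emph{extension principle} \cite[Theorem~1.8]{Kommemi}; see also \cite{Dafermos05}. Suppose that a solution is defined on a closed characteristic rectangle with its future corner removed. If $r$ is bounded above and bounded away from zero, and $\iint\Omega^2\dd u\dd v<\infty$, then the solution extends smoothly to the corner. If the punctured rectangle lies in $\Q$, so does the corner.

\begin{lemma}\label{lem:signs}
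Let $\U$ be an initial ball, or a truncated outgoing cone with vertex on the center, on which $\Delta>0$. Then $\partial_ur<0$ and $m\ge0$ in $D^+(\U)$.
\end{lemma}

\begin{proof}
On $\U$ we have $\partial_ur<0$. Every point of $D^+(\U)$ lies on an incoming ray from $\U$, so the sign persists. At a point where $\partial_vr<0$ we have $\Delta<0$, and hence $m>0$. At a point where $\partial_vr\ge0$, the same inequality holds along the past outgoing ray. This ray ends on the center or on the initial ball, where $m\ge0$. By \eqref{eq:m}, $m$ is nondecreasing along it.
\end{proof}

The next estimate is the main step.

\begin{lemma}\label{lem:ray}
Consider a segment of an incoming ray on which $\partial_ur<0$ and $0\le\Delta\le1$. Denote the values at its past endpoint by bars. Then $N\le\bar N$, and
\[
 |\xi-\bar\xi|\le\bar N\left(\sqrt{\tfrac12\log\frac{\bar r}r}+\mu\sqrt{2\bar m\bar r}\right).
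\]
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:ray} gives $N\le\bar N$ and $\int_r^{\bar r}N^2z^2s^{-1}\dd s=\frac12(\bar N^2-N^2)$. The second, with $m\ge0$, gives $\int_r^{\bar r}X^2\dd s\le2\bar m$. By Cauchy--Schwarz,
\[
 \int_r^{\bar r}N\Delta|z|\frac{\dd s}s\le\bar N\sqrt{\tfrac12\log\frac{\bar r}r},
 \qquad
 \int_r^{\bar r}N|X|\dd s\le\bar N\sqrt{2\bar m\bar r}.
\]
The claim follows from the third equation.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $\mathcal A=\{(U(v),v):v_1\le v\le v_2\}\subset\Q$, with $U$ smooth and nonincreasing, be a curve on which $\partial_ur<0\le\partial_vr$. Let $r_1$ and $R$ be the area radii of its inner and outer ends, and let $M$ be the mass at the outer end. Define $\mi$ and $w$ by \eqref{eq:mwnull}. Let $0<\varrho<r_1$, and suppose that the ray $v=v_1$ reaches a point $(u_*,v_1)$ with $r=\varrho$ and $m\ge0$. If \eqref{eq:crit} holds, then the strip
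\[
 \mathcal S=\{v_1\le v\le v_2,\ U(v)\le u\le u_*\}
\]
contains a trapped sphere of area radius greater than $\varrho$.
\end{proposition}

\begin{proof}
Suppose that it does not. We have $\partial_ur<0$ on $\mathcal S\cap\Q$. An outgoing segment of $\mathcal S\cap\Q$ with $u<u_*$ starts on $\mathcal A$ or on $v=v_1$, at a point where $r>\varrho$. If $\partial_vr$ were negative somewhere on this segment, the first such points would be trapped spheres with $r>\varrho$. Hence $\partial_vr\ge0$ on $\mathcal S\cap\Q$, the case $u=u_*$ following by continuity.

By \eqref{eq:m}, $m$ is then nonincreasing in $u$ and nondecreasing in $v$, and so is $r$. Both are nondecreasing along $\mathcal A$. Therefore
\[
 \varrho\le r\le R,\qquad 0\le m\le M,\qquad 0\le\Delta\le1\qquad\text{on }\mathcal S\cap\Q .
\]
Let $\bar N(v)$ and $\bar\xi(v)$ be the values on $\mathcal A$. Lemma~\ref{lem:ray} gives
\begin{equation}\label{eq:key}
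 N\le\bar N,\qquad |\xi-\bar\xi|\le\Lambda\bar N,\qquad
 \Lambda:=\sqrt{\tfrac12\log\frac R\varrho}+\mu\sqrt{2MR}.
\end{equation}

We next check that $\mathcal S\subset\Q$. Otherwise, choose a point of the compact set $\mathcal S\setminus\Q$ that minimizes $u+v$. It lies neither on $\mathcal A$ nor on $v=v_1$, so it is the future corner of a punctured rectangle in $\mathcal S\cap\Q$. On this rectangle $\iint\Omega^2\le4\iint\bar N|\partial_ur|\le4wR$. This contradicts the extension principle.

Now consider the outgoing segment $u=u_*$. By \eqref{eq:m}, \eqref{eq:key} and the triangle inequality in $L^2$,
\[
 \sqrt{2m(u_*,v_2)}\ge\left(\int_{v_1}^{v_2}\frac{\xi(u_*,v)^2}{\bar N}\dd v\right)^{1/2}\ge\sqrt{2\mi}-\Lambda\sqrt w>\sqrt{\varrho+w}.
\]
On the other hand, $\partial_vr=N\Delta\le\bar N$ gives $r(u_*,v_2)\le\varrho+w$. Thus $\Delta(u_*,v_2)<0$, which is a contradiction.
\end{proof}

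\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Cb_{r_1}$ reaches radius $\varrho$, Lemma~\ref{lem:signs} and Proposition~\ref{prop:crit} give the trapped sphere. The null convergence condition holds by \eqref{eq:ekg}, so Penrose's theorem gives incompleteness. Otherwise $r>\varrho$ along the future inextendible generators of $\Cb_{r_1}$. By the Raychaudhuri equation, $r$ is a concave function of their affine parameter, and its initial slope is negative. The generators therefore have finite affine length.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
On the cone, $N\dd v=\Delta^{-1}\dd r$, and \eqref{eq:m} gives \eqref{eq:con} with $P=0$. By \eqref{eq:m} and Lemma~\ref{lem:amp},
\[
 2\mi=2\bigl(m(R)-m(r_1)\bigr)-\int_{r_1}^RX^2\dd r\ge2\bigl(m(R)-m(r_1)\bigr)-(6+3\mu R)w .
\]
Since $6+3\mu R<9+\mu^2R^2$, we get $2\mi/w>\log(R/w)+8+4\mu^2R^2$. Since $2M\le R$, the latter quantity is at least the square of the right side of \eqref{eq:crit2}. Apply Lemma~\ref{lem:signs} and Proposition~\ref{prop:crit} with $\varrho=w$.
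\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By Lemma~\ref{lem:complete}, the ball has an admissible extension. It is static Schwarzschild of some mass $M_0$ for $r\ge R_0$. For large $r_1$, apply Lemma~\ref{lem:shell} with $M=3r_1/8$ and $\varrho=2r_1/3$.

The cone $\Cb_{r_1}$ stays in a Schwarzschild region of mass $M_0$ until it meets the outgoing cone from $r=R_0$. In Schwarzschild spacetime this happens at area radius $(\frac12+o(1))r_1$ as $r_1\to\infty$. Hence $\Cb_{r_1}$ reaches radius $\varrho$ with $m=M_0\ge0$, and Proposition~\ref{prop:crit} applies. If the extension of Lemma~\ref{lem:complete} has $\Delta>0$ everywhere, so do the final data.

On a contracting FLRW ball, $\Delta=1-E_0r^2/3$ and $p<0$. This gives sufficiency of $r_0<\sqrt{3/E_0}$. If $r_0\ge\sqrt{3/E_0}$, any smooth extension contains the sphere $r=\sqrt{3/E_0}$, on which $\ell_+r=0$.
\end{proof}

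\begin{proof}[Proof of Corollary~\ref{cor:small}]
Apply Lemma~\ref{lem:shell} to flat data, with any $r_1>\max\{2M,2M/\delta\}$. The cone $\Cb_{r_1}$ lies in a Minkowski region, so Theorem~\ref{thm:main} applies.
\end{proof}

When the inner cone reaches arbitrarily small radii, a very light shell is enough.

\begin{proposition}\label{prop:light}
Take admissible data with $\Delta>0$ on $\U_{r_1}$, and suppose that $\inf r=0$ along $\Cb_{r_1}$. The latter condition holds if the data are FLRW on a neighborhood of $\U_{r_1}$. Fix a nonzero $\beta\in C_c^\infty(0,1)$. For all small $d$, adding $\log(1/d)\,\beta((r-r_1)/d)$ to $\Pi$ gives admissible data that form a trapped sphere. The ADM mass changes by $O(d\log^2d)$.
\end{proposition}

\begin{proof}
Admissibility and the mass bound were noted after \eqref{eq:lin}. The data are unchanged near $\U_{r_1}$, so $\Cb_{r_1}$ is unchanged. On the shell $r_1\le r\le r_1+d$ we have $w\asymp d$ and $\mi\asymp d\log^2d$. Hence \eqref{eq:crit2} holds for small $d$, and Theorem~\ref{thm:main} applies.

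In the FLRW case, $\Cb_{r_1}$ is a cone in the maximal FLRW solution. Let $a(t)$ be the scale factor, with $a(0)=1$, and let $\kappa$ be the spatial curvature. Put $H=\dot a/a$ and $E=\dot\phi^2+\mu^2\phi^2$, so that
\[
 H^2+\kappa a^{-2}=E/3,\qquad \dot H=\kappa a^{-2}-\dot\phi^2,\qquad \dot E=-6H\dot\phi^2 .
\]
Suppose that $r\ge c>0$ along the cone. Then $a\ge c/r_1$. As in the proof of Theorem~\ref{thm:main}, the affine length $\int a\dd t$ is finite, so the FLRW solution ends at a finite time. However, $\dot H$ is bounded above and $\int H\dd t=\log a$ is bounded below, so $H$ is integrable up to that time. Then $a$ and $E$ are bounded, and hence so is $H$. The solution therefore continues, which is a contradiction.
\end{proof}

\section{Optimality of the threshold}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} by prescribing, on an incoming cone, a field for which Lemma~\ref{lem:ray} is nearly an equality. We then solve backwards in a thin strip.

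Here and in the next section we use the gauge $u=-r$ on the cone $v=0$, and write
\[
 Y=\bigl(r/|u|,\ \partial_ur,\ \zeta,\ X,\ \Delta\bigr),\qquad \delta f(u,v)=f(u,v)-f(u,0).
\]
Equations \eqref{eq:u} and \eqref{eq:v} form a closed transport system for $Y$, $N$ and $\xi$. Both sections use the bootstrap assumptions
\begin{equation}\label{eq:boot}
 |\delta Y|\le\tfrac12,\qquad|\delta\log N|\le1,\qquad|\delta\xi|\le1 .
\end{equation}
On the rectangles considered, \eqref{eq:boot} bounds $r$, $r^{-1}$ and $\Omega^2$. By local existence and the extension principle, a strict improvement of \eqref{eq:boot} therefore proves both existence and the improved bounds on the whole rectangle.

\begin{lemma}\label{lem:profile}
For $F\in H^1_0(0,1)$, put $G(y)=\int_0^y(F')^2$ and $J(F)=-\int_0^1e^{G(y)-G(1)}F'(y)\dd y$. There are functions $F\in C_c^\infty(0,1)$ with $J(F)$ arbitrarily close to $1/\sqrt2$.
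\end{lemma}

\begin{proof}
Let $F'=-(2y)^{-1/2}$ on $[\tau,1]$, and let $F$ be linear on $[0,\tau]$, with $F(0)=F(1)=0$. On $[\tau,1]$ we have $e^{G(y)-G(1)}=\sqrt y$, so this interval contributes $(1-\tau)/\sqrt2$ to $J$. The interval $[0,\tau]$ contributes at most $\sqrt\tau\,F(\tau)\le\sqrt{2\tau}$ in absolute value. Let $\tau\to0$, and use the continuity of $J$ on $H_0^1$ and the density of $C_c^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The statement is invariant under $(g,\phi,\mu)\mapsto(\lambda^2g,\phi,\mu/\lambda)$. It thus suffices to construct examples with $R=1$ and $\mu=L$, where $L$ is large. Fix $F$ as in Lemma~\ref{lem:profile}, extended by zero. Fix a smooth $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and has integral close to $1$. Constants below depend on $F$, $\chi$ and $b$, but not on $L$.

\smallskip\noindent\emph{Step 1: the cone.} Put $\rho=e^{-L}$ and $y=1+L^{-1}\log r$. On $v=0$, $0<r\le1$, prescribe
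\[
 \phi=\sqrt L\,F(y)+bL^{-3/2}\,\frac{\chi(r)}r .
\]
For some $c>0$, the first term is supported in $(\rho,e^{-cL}]$ and the second in $[c,1]$. On the first interval, $z=L^{-1/2}F'(y)$ and $X$ is exponentially small. On the second, $z=O(L^{-3/2})$ and $X=bL^{-1/2}\chi$.

Solve \eqref{eq:ray} with $N=1$ and $m=\xi=0$ for $r\le\rho$. Since $z^2+X^2=O(L^{-1})$, we obtain
\[
 \Delta=1+O(L^{-1}),\qquad N=e^{G(y)}\bigl(1+O(L^{-3})\bigr),\qquad|\xi|\le C\sqrt L .
\]
At $r=1$, integration of \eqref{eq:ray} with $\dd r/r=L\dd y$ gives
\begin{equation}\label{eq:end}
 2m=\frac{b^2}L\int_0^1\chi^2+O(L^{-3}),\qquad
 \frac\xi N=\sqrt L\left(J(F)+b\int_0^1\chi\right)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the strip.} Put $d=\rho L^{-3}$. On $u=-\rho$, $-d\le v\le0$, prescribe the Minkowski data $r=v-u$, $\Omega^2=4$, $\phi=0$. Solve towards the past in the rectangle $[-1,-\rho]\times[-d,0]$.

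Under \eqref{eq:boot}, the quantities $Y$, $N$ and $N^{-1}$ are bounded, $|\xi|\le C\sqrt L$, and $\mu r\le CL$. Thus \eqref{eq:v} gives $|u\,\partial_vY|\le CL^{3/2}$, and so
\[
 |\delta Y|\le CL^{3/2}\frac d{|u|}\le CL^{-3/2}.
\]
Subtract the equations \eqref{eq:u} on the rays $v$ and $0$, and integrate from $u=-\rho$, where $\delta\log N=\delta\xi=0$. This gives
\begin{align*}
 |\delta\log N|&\le C\int_\rho^1L^{3/2}\frac ds\,\frac{\dd s}s\le CL^{-3/2},\\
 |\delta\xi|&\le C\int_\rho^1(1+Ls)L^{-3/2}\frac{\dd s}s\le CL^{-1/2}.
\end{align*}
These bounds improve \eqref{eq:boot}. The solution therefore exists on the rectangle, with $\partial_ur<0<\partial_vr$ and $2m/r=O(L^{-1})$. It is Minkowskian near $u=-\rho$, so it attaches smoothly to the Minkowski region $\{-\rho\le u\le v,\ -d\le v\le0\}$.

\smallskip\noindent\emph{Step 3: the Cauchy data.} Choose a smooth function $V:[-1,-d]\to[-d,0]$ with $V'<0$ such that
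\[
 V(-1)=0,\qquad V(-1+\rho)=-d/2,\qquad V(u)=-2d-u\ \text{ near }u=-d .
\]
The graph $v=V(u)$ is a spacelike ball $\U_1$, which is a flat time slice near its center. Its future domain of dependence lies in the region just constructed. Extend the induced data by Lemma~\ref{lem:complete}. By uniqueness, $2m/r=O(L^{-1})$ in $D^+(\U_1)$.

Take as the shell the part of the ball with $u\le-1+\rho$. Its inner cone $v=-d/2$ ends at a regular center. By \eqref{eq:mwnull}, $w\asymp d$, so $w<r_1$ and $\mathcal L=L+O(\log L)$. By Step~2 and \eqref{eq:ray}, $\xi/N$ differs on the shell by $o(1)$ from its value in \eqref{eq:end}. The ratio $2\mi/w$ is a weighted average of $(\xi/N)^2$. As $L\to\infty$, we conclude that
\[
 \frac{\sqrt{2\mi/w}}{\sqrt{\mathcal L}}\longrightarrow J(F)+b\int_0^1\chi,
 \qquad
 \frac{\mu\sqrt{2MR}}{\sqrt{\mathcal L}}\longrightarrow b\|\chi\|_{L^2}.
\]
We can choose $J(F)$ as close to $1/\sqrt2$ as we wish, and both $\int\chi$ and $\|\chi\|_{L^2}$ as close to $1$ as we wish. This proves the theorem.
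\end{proof}

\section{Instability under unbounded blueshift}\label{sec:blue}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Fix a nonzero $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$. Constants depend only on $\beta$, $\mu$, $r_a$, $r_b$ and the given data. We may assume that the given development has no trapped sphere, since otherwise the constant sequence works.

By \eqref{eq:blue}, we can choose $r_1\in[r_a,r_b]$ and $\rho\in(0,r_1)$ so that
\[
 \log\Gamma:=\int_\rho^{r_1}z^2\frac{\dd r}r\qquad\text{on }\Cb_{r_1}
\]
is as large as we wish. Let $\Cb_{r_1}$ be the cone $v=0$, with $u=-r$ on it and $N=1$ at its initial sphere. Then $N(-\rho,0)=\Gamma^{-1}$. Put $\xi_*=\xi(-\rho,0)$ and $T=1+|\xi_*|$. On the cone, for $\rho\le|u|\le r_1$, we have
\begin{equation}\label{eq:back}
 0\le\Delta\le1,\qquad\Gamma^{-1}\le N\le1,\qquad|X|\le C\Gamma,\qquad|\xi|\le CT(|u|/\rho)^{1/4}.
\end{equation}
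The first bound follows from Lemma~\ref{lem:signs}, and the second from \eqref{eq:ray}. The third follows from $|\phi|\le C+(\log\Gamma\,\log(r_1/r))^{1/2}$. The fourth is Lemma~\ref{lem:ray}, applied between $|u|$ and $\rho$.

\smallskip\noindent\emph{Step 1: the perturbation.} Set
\[
 d=\rho\,(\Gamma T)^{-10},\qquad\sigma=\pm\Gamma^{-1/2},\qquad\sigma\xi_*\ge0,
\]
and add $\sigma\beta((r-r_1)/d)$ to $\Pi$. This perturbation has $W^{1,1}$ norm $O(\Gamma^{-1/2})$. For large $\Gamma$ the new data are admissible, and the solution near $\Cb_{r_1}$ is unchanged.

Normalize $N=1$ and $\partial_ur=-1$ on the shell $r_1\le r\le r_1+d$. The shell then has $0\le v\le d'$, with $d'\asymp d$. Between the shell and the ray $u=-r_1$ lies a triangle of size $O(d)$. The data for the transport system \eqref{eq:u}--\eqref{eq:v} on the shell are uniformly bounded, so $N$ and $\xi$ change by $O(d)$ across this triangle. Recall that $\xi/N=r|\ell_-r|\,\ell_+\phi$ on the shell. We obtain
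\begin{equation}\label{eq:init}
 \delta\log N=O(d),\qquad\delta\xi=\gamma\sigma\beta+O(d)\qquad\text{on }u=-r_1 .
\end{equation}
Here $\gamma\asymp1$ is the value of $r|\ell_-r|$ at $r_1$, and $\beta$ is regarded as a function of $v$.

\smallskip\noindent\emph{Step 2: propagation.} Assume \eqref{eq:boot} in $[-r_1,-\rho]\times[0,d']$. The right sides of \eqref{eq:v} do not contain $\zeta$. Hence \eqref{eq:back} gives $|u\,\partial_vY|\le C\Gamma^2T^2(|u|/\rho)^{1/2}$, and so
\[
 |\delta Y|\le C\Gamma^{-8}(\rho/|u|)^{1/2}.
\]
By \eqref{eq:u}, with $z$ evaluated on $v=0$,
\[
 |u\,\partial_u\delta\log N|\le C(1+z^2)|\delta Y|,\qquad
 |u\,\partial_u\delta\xi|\le C(\Gamma+|z|)\bigl(|\delta Y|+|\delta\log N|\bigr).
\]
Integrate these inequalities from $u=-r_1$. Use \eqref{eq:init}, the identity $\int z^2\dd r/r=\log\Gamma$, and the bound $d\le C\Gamma^{-10}(\rho/|u|)^{1/2}$. The first inequality gives
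\[
 |\delta\log N|\le C\Gamma^{-7}(\rho/|u|)^{1/2}.
\]
The second, with Cauchy--Schwarz, then gives
\[
 \delta\xi=\gamma\sigma\beta+O(\Gamma^{-6}).
\]
For large $\Gamma$ these bounds improve \eqref{eq:boot}, so they hold on the whole rectangle.

\smallskip\noindent\emph{Step 3: trapping.} Let $\mathcal A$ be the outgoing segment $u=-\rho$, $0\le v\le d'$. If $\partial_vr<0$ somewhere on $\mathcal A$, we are done. Otherwise, on $\mathcal A$ we have
\[
 r\asymp\rho,\qquad N\asymp\Gamma^{-1},\qquad \xi=\xi_*+\gamma\sigma\beta+O(\Gamma^{-6}).
\]
Since $\sigma\xi_*\ge0$, we have $|\xi|\ge|\xi_*|+c\Gamma^{-1/2}$ on a fixed proportion of $[0,d']$. Thus $w\asymp d/\Gamma$, and
\[
 \frac{2\mi}w\ge c\Gamma^2\bigl(\xi_*^2+\Gamma^{-1}\bigr)\ge c\Gamma T^2 .
\]
The square of the right side of \eqref{eq:crit2} is at most $C\log(\Gamma T)$. Hence \eqref{eq:crit2} holds for large $\Gamma$. The cone $v=0$ reaches radius $w<\rho$, with $m\ge0$ by Lemma~\ref{lem:signs}. Proposition~\ref{prop:crit} now gives a trapped sphere. Letting $\Gamma\to\infty$ produces the required sequence.
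\end{proof}

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:ray} uses only two properties of the potential $W=\mu^2\phi^2$, namely $W\ge0$ and $|W'|\le2\mu\sqrt W$. It therefore holds, with $X=r\sqrt W$, for any smooth potential with these properties.

The optimality in Theorem~\ref{thm:sharp} concerns $D^+(\U_R)$, which is the region that the data on $\U_R$ determine. We do not claim that those examples avoid trapping at later times. Nor do we describe the singularity behind the trapped spheres, as \cite[Theorem~1.2]{Yu} does in the FLRW region.

Weak cosmic censorship for $\mu>0$ remains open. Theorem~\ref{thm:unstable} treats first singularities with unbounded blueshift, and it gives an approximating sequence rather than a codimension statement. One would also need to show that bounded blueshift implies regularity at the center. An--Chen--He \cite{ACH} recently proved such an extension principle for massless fields. We have not extended it to the massive case.

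\end{document}
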